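\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[most]{tcolorbox}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ind}{\mathds 1}
\newcommand{\Hist}{\mathcal H}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hold}{\mathsf{Hold}}
\newcommand{\Back}{\mathsf{Back}}
\newcommand{\Setup}{\mathsf{Setup}}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\menu}{\mathrm{Menu}}

\title{\textbf{An Efficient Approximation Scheme for Stochastic Lot Sizing\\ with Arbitrarily Correlated Demands}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

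\begin{abstract}
\noindent In stochastic lot sizing, every order carries a setup cost and arrives after a lead time, and demands and forecasts may follow an arbitrary joint law. The best known guarantee against the optimal adaptive policy has been the factor $3$ of Levi and Shi (\textit{Operations Research} 2013). Segev (2026) recently obtained the factor $\frac{e}{e-1}$ in the absence of setup costs, and asked whether $3$ can be improved in their presence.

\medskip\noindent We show that the optimum can be approximated within any factor $1+\eps$, provided that the policy can simulate the demand process in addition to querying conditional forecasts. The running time is a function of $\eps$ times a fixed polynomial in the horizon, the ratio between the largest and smallest holding and backlog rates, and the logarithm of the total demand. It does not depend on the setup cost or on the number of possible histories. The core of the proof is a structure theorem: at a loss of $1+\eps$, lot sizing can be replaced by a branching decision process whose depth and number of choices per decision depend on $\eps$ alone.
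\end{abstract}

\tableofcontents

\section{Introduction}

A firm that pays a fixed cost for each replenishment must decide when to order and how much future demand to cover. For independent demands, \citet{scarf} showed that an $(s,S)$ policy is optimal. This structure survives Markov modulation and advance demand information \citep{sethi,gallego}, but the two parameters then depend on everything the firm has learned. Under a general forecasting process, the dynamic program that defines them has a state for every possible history.

\paragraph{Constant-factor guarantees.} \citet{lprs} showed that this dynamic program can be avoided at a constant-factor loss. They studied two models with arbitrarily correlated demands. Without setup costs they obtained the factor $2$, recently improved to $\frac{e}{e-1}$ by \citet{segev}. With setup costs they obtained the factor $3$ for zero lead time and known current demand, and \citet{levishi} removed both restrictions. To our knowledge, the factor $3$ has not been improved since.

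\paragraph{Informal contributions.} We give an efficient polynomial-time approximation scheme (EPTAS) for the model with setup costs, and hence for both models. The policy uses the usual conditional forecasts together with a simulator of the information process. No independence, Markov, mixing or stationarity assumption is made about that process.

\paragraph{Outline.} Section~\ref{sec:model} defines the model and the oracles, Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:contrib} states our theorem and explains the ideas behind it.

\subsection{Model formulation}\label{sec:model}

\paragraph{Demand and information.} There are $T$ periods with nonnegative integer demands $D_1,\dots,D_T$. We write $D_{[t]}=\sum_{r\le t}D_r$ and assume that $D_{[T]}\le M$ for a known integer $M\geq1$. The history $\Hist_t$ at the start of period $t$ contains the earlier demands and all signals received so far. The joint law of demands and signals is arbitrary, and orders do not affect it.

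\paragraph{Policies and costs.} A policy $P$ chooses an integer order $Q_t\ge0$ from $\Hist_t$ and its own independent randomness. The order arrives $L\ge0$ periods later, so only periods $1,\dots,n$ with $n=T-L\ge1$ are useful for ordering. The system starts empty and unmet demand is backlogged. With $X_t=\sum_{r\le t}Q_r$ and $X_t=0$ for $t\le0$, the cost is
\[
F(P)=\sum_{t\in[T]}\Big(K\cdot\ind\{Q_t>0\}+h_t[X_{t-L}-D_{[t]}]^++p_t[D_{[t]}-X_{t-L}]^+\Big),
\]
where $K\ge0$ is the setup cost. The rates $h_t,p_t$ are positive, and we scale all costs so that $1\le h_t,p_t\le\kappa$. For stationary rates, $\kappa=\max\{p/h,h/p\}$. The benchmark $\opt$ is the infimum of $\E[F(P)]$ over all policies, with no computational restriction. We may assume that $X_n\le M$.

\paragraph{Oracles.} Given a period-$t$ history, observed or simulated, we can call two oracles.
\begin{itemize}
\item The \emph{forecast oracle} returns $\E[[x-D_{[r]}]^+\mid\Hist_t]$ for given integers $x\in[0,M]$ and $r\geq t$. Cost-balancing policies evaluate these same quantities, and their differences in $x$ are the probabilities used by \citet{segev}.
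\item The \emph{simulator} draws an independent sample of the period-$(t+1)$ history from its conditional law.
\end{itemize}
Oracle calls, exact arithmetic operations and uniform random draws take unit time.

\paragraph{Why forecasts are not enough.} Some access beyond forecasts at observed histories is necessary for an approximation scheme. Take $T=4$, $L=2$, $K=0$, $h_3=1$, $p_3=2$ and $h_4=p_4=3$. Let $D_3$ be a fair bit and let all other demands be zero. Ordering one unit in period $1$ costs $2$. Waiting costs $1$ if a signal reveals $D_3$ in period $2$, and $5/2$ if there is no signal. The two instances have identical period-$1$ forecasts. A policy that orders with probability $q$ therefore has ratio at least $\max\{1+q,\frac54-\frac q4\}\ge\frac65$ on one of them.

\subsection{Directly related work and motivating questions}\label{sec:related}

\paragraph{Cost balancing and unit decompositions.} We use the marginal accounting of \citet{lprs} and the single-unit viewpoint developed by \citet{unit}. The closest work is that of \citet{segev}. From it we take the per-unit charges, the supermartingale property of holding charges, and the clock that sums ratios of backlog to holding charges. That clock goes back to \citet{matzamos}. We also use a reference trajectory that orders when accumulated backlog is comparable to the setup cost, as in the lot-sizing policies of \citet{lprs} and \citet{levishi}. In these papers, clocks and balancing rules determine the orders. Here they mainly determine when decisions are considered and which units they concern.

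\paragraph{Restricted demand models.} For independent demands, fully polynomial schemes are known \citep{halman09,halman12}. For an explicitly listed scenario tree, \citet{guan} solve stochastic lot sizing in time polynomial in the size of the tree, which is generally exponential in $T$.

\paragraph{Planning with a simulator.} Sparse sampling \citep{kmn} has complexity independent of the number of states but exponential in the horizon. \citet{goldberg} avoid this exponential dependence for optimal stopping with bounded rewards and fixed additive accuracy. \citet{bayes} give a multiplicative scheme for optimal stopping under stronger oracles, using importance sampling. For online packing and convex multistage programs, \citet{cetin} and \citet{zhang} obtain additive error $O(\eps T)$ by recursive gradient methods. These results do not give a multiplicative guarantee for lot sizing: its objective is nonconvex, it can involve order $T$ interdependent stopping decisions, and $\opt$ can be arbitrarily small relative to the range of costs. Our sampling step combines sparse sampling with importance sampling and with subsampling of the kind used by \citet{cetin}.

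\paragraph{Motivating questions.} \citet{segev} asks for the best attainable guarantee without setup costs, and for a guarantee below $3$ with setup costs and lead times. Behind both lies a more basic question: is a constant-factor loss unavoidable under general correlations, even for a planner who can simulate how information will arrive?

\subsection{Main contributions and technical ideas}\label{sec:contrib}

Our main result answers the last question in the negative.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is a randomized policy $P_\eps$ for stochastic lot sizing with
\[
\E[F(P_\eps)]\le(1+\eps)\cdot\opt .
\]
Over the entire horizon and in the worst case, it uses $f(\eps)\cdot T^9\kappa^4\log(2M)$ oracle calls and arithmetic operations, where $f(\eps)=\exp(\exp(\mathrm{poly}(1/\eps)))$.
\end{theorem}

The theorem settles approximability and is not meant as a practical algorithm. It needs a simulator and a running time polynomial in $\kappa$, whereas the factor $3$ of \citet{levishi} needs neither.

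\paragraph{Main idea 1: Blocks that pay for their own separation.} Setup costs couple neighboring units, and treating two groups of units separately can cost an extra setup. In Section~\ref{sec:hierarchy} we group units into blocks as information arrives. A block closes only when it has accumulated a weight far above $K$, and the total weight is bounded in terms of the cost of any policy. The extra setups are therefore negligible. Within a block, a bounded number of decisions suffices.

\paragraph{Main idea 2: An envelope of all possible orders.} A good order may cover units that are not yet urgent. Its value then depends on the setups it saves in later blocks, possibly in rare scenarios that carry much of the cost. We remove this dependence by assigning to a block every unit that \emph{any} sequence of its decisions could have bought. The next block starts above this envelope, so its data do not depend on the decisions made.

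\paragraph{Main idea 3: Bounded depth.} Units left unbought in a closed block are handed to a new instance of the same construction. In Section~\ref{sec:structure} we show that the holding charges handed over, summed over all recursion depths, are at most a constant times the optimal cost. Hence there is a constant depth at which buying all remaining units is almost free. Section~\ref{sec:implementation} solves the resulting bounded-depth process by sampling, with errors measured against the local cost scale of each decision.

\section{Label Accounting}\label{sec:labels}

This section recalls the unitwise description of costs from \citet{lprs} and \citet{segev}. We use continuous labels, and show that labels may be bought out of order.

\paragraph{Charges.} For a label $u\in(0,M]$ and $t\in[n]$, let
\begin{gather*}
a_t(u)=h_{t+L}\Pr[D_{[t+L]}<u\mid\Hist_t],\qquad
\beta_t(u)=p_{t+L}\Pr[D_{[t+L]}\ge u\mid\Hist_t],\\
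\alpha_t(u)=\E\Big[\sum_{r=t}^na_r(u)\,\Big|\,\Hist_t\Big],\qquad\alpha_{n+1}(u)=0 .
\end{gather*}
These functions are constant on each interval $(j-1,j]$. In $u$, the functions $a_t$ and $\alpha_t$ are nondecreasing and $\beta_t$ is nonincreasing. Moreover,
\begin{equation}\label{eq:range}
\alpha_t(u)\le n\kappa,\qquad\beta_t(u)\le\kappa,\qquad\alpha_t(u)+\beta_t(u)\ge1 .
\end{equation}
We write $\alpha_t(x,y]=\int_x^y\alpha_t(u)\,\dd u$, taken to be zero when $y\le x$, and likewise for $a_t$ and $\beta_t$. We call $\alpha_t(I)$ the \emph{mass} of the interval $I$ at time $t$. Any such integral can be computed with $O(n)$ forecast queries.

\begin{lemma}\label{lem:super}
Fix $u$, and let $\sigma\le\sigma'$ be stopping times with values in $[n+1]$.
\begin{enumerate}
\item[(a)] For every event $A\in\Hist_\sigma$, we have $\E[\alpha_{\sigma'}(u)\ind_A]\le\E[\alpha_\sigma(u)\ind_A]$.
\item[(b)] If $r_t\ge0$ is adapted, vanishes for $t<\sigma$, and satisfies $\sum_tr_t\le\delta$, then $\E[\sum_tr_t\alpha_t(u)]\le\delta\,\E[\alpha_\sigma(u)]$.
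\end{enumerate}
Both statements also hold conditionally on a history that precedes $\sigma$.
\end{lemma}
\begin{proof}
We have $\alpha_\sigma(u)=\E[\sum_{t\ge\sigma}a_t(u)\mid\Hist_\sigma]$, and the same for $\sigma'$, which gives (a). For (b), $\E[\sum_tr_t\alpha_t(u)]=\E[\sum_tr_t\sum_{s\ge t}a_s(u)]\le\delta\,\E[\sum_{s\ge\sigma}a_s(u)]$.
\end{proof}

We mostly use (a) after integrating over labels. If labels join a set in an adapted way, then the expected mass of the set at a later stopping time is at most the expected total mass that its labels had when they joined.

\paragraph{From purchases of labels to policies.} Let $g_t(x)=a_t(0,x]+\beta_t(x,M]$. This function is convex, $\kappa$-Lipschitz, and linear between consecutive integers. Consider a nondecreasing process $X$ in $[0,M]$ with $X_0=0$, adapted up to independent randomness. Define
\[
G(X)=\E\Big[\sum_{t\in[n]}\big(K\cdot\ind\{X_t>X_{t-1}\}+g_t(X_t)\big)\Big].
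\]
Let $K_0=\E[\sum_{t\le L}p_tD_{[t]}]$ be the cost incurred before any order can arrive.

\begin{lemma}\label{lem:labels}
\begin{enumerate}
\item[(a)] A policy with cumulative orders $X$ has expected cost $K_0+G(X)$. Any real-valued $X$ as above can be rounded online to a policy of expected cost at most $K_0+G(X)$.
\item[(b)] Suppose that disjoint intervals of labels are bought in an adapted way. We pay $K+\alpha_t(I)$ for an interval $I$ bought in period $t$, and in each period $t$ we pay the integral of $\beta_t$ over the labels still unbought. If $X_t$ is the total length bought through period $t$, then $G(X)$ is at most the expected payment.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $\Hist_t$ and the policy's randomness, the expected holding and backlog cost of period $t+L$ is $g_t(X_t)$. To round, draw one uniform $\xi\in[0,1)$ and use $\lfloor X_t+\xi\rfloor$. This preserves $\E[g_t(X_t)]$ and adds no setups. For (b), let $O_t$ be the set bought through period $t$. Apart from setups, the expected payment is $\E[\sum_t(a_t(O_t)+\beta_t((0,M]\setminus O_t))]$. Since $a_t-\beta_t$ is nondecreasing, replacing $O_t$ by $(0,X_t]$ does not increase it. Finally, $X$ increases only in periods with a purchase.
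\end{proof}

Put $G^*=\opt-K_0$. By conditioning on a policy's randomness, $G^*$ is the infimum of $G(X)$ over deterministic policies.

\section{The Hierarchy of Jobs and Blocks}\label{sec:hierarchy}

We now define a restricted way of buying labels. Section~\ref{sec:description} describes it, leaving certain choices open, and Section~\ref{sec:basic} proves properties that hold for all such choices. Until the end of Section~\ref{sec:implementation} we assume that $K>0$. The parameters are
\[
\delta=\frac1{\lceil40/\eps\rceil},\qquad\Gamma=\delta^{-4},\qquad H=\delta^{-10},\qquad R=H\,(2\delta^{-5})^H,\qquad k=3(R+1)\delta^{-3}.
\]

\subsection{Description}\label{sec:description}

\paragraph{Jobs.} A \emph{job} has a starting period $s$, an interval $(\ell,c]$ of labels, and a depth. The root job has $s=1$, interval $(0,M]$ and depth $1$. Within a job, the clock of label $u$ is
\[
z_t(u)=\sum_{r=s}^t\frac{\beta_r(u)}{\alpha_r(u)} .
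\]
A zero denominator gives $\infty$, and $0/0$ is excluded by \eqref{eq:range}. The label is \emph{due} at time $t$ if $z_t(u)\ge\delta$. The clock is nonincreasing in $u$ and nondecreasing in $t$, so the due labels form a growing prefix of $(\ell,c]$.

\paragraph{Blocks.} The periods $s,\dots,n$ of a job are divided into consecutive \emph{blocks}. Each block has a \emph{base} $b$ and a \emph{region} $(b,c]$. The first block has base $\ell$. In period $t$ of a block, let $(b,P_t]$ be the set of due labels in its region, with $P_t=b$ if there are none, and let
\[
Y_t=\max\{y\in[P_t,c]:\alpha_t(P_t,y]\le K/\delta\}.
\]
We call $(P_t,Y_t]$ the \emph{buffer}. If $Y_t<c$, its mass is exactly $K/\delta$.

\paragraph{Meters.} A \emph{meter} has a level $x$ and a reading, initially $b$ and $0$. Advancing it in period $t$ adds $\beta_t(x,P_t]$ to the reading. If the reading is then at least $\delta K$, the meter \emph{rings} and its reading is reset to zero. A meter can ring only when $x<P_t$. Each block has two meters. The \emph{reference meter} has level $Z_t$ and involves no choices. The \emph{control meter} has level $x$, and $(b,x]$ is the set of labels bought so far in the block.

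\paragraph{Menus.} For $x<v$ and a step $\rho$, let $\menu_t(x,v,\rho)$ consist of $x$ and the points $\max\{y\in[x,v]:\alpha_t(x,y]\le j\rho\}$ for $j=0,1,2,\dots$. Every menu used below contains $v$. Rounding a point of $(x,v]$ up to the next menu point adds mass at most $\rho$. Buying an empty interval means doing nothing.

\begin{tcolorbox}[breakable,colback=white,colframe=black!65,boxrule=0.6pt,arc=0pt]
\textbf{Period $t$ of a block that started in period $s_0$}

\smallskip Initially, $P_{s_0-1}=Z_{s_0-1}=V_{s_0-1}=x=b$.
\begin{enumerate}
\item \textbf{Closing test.} Advance the reference meter at level $Z_{t-1}$. If it rings, call $t$ a \emph{tick} and set $Z_t=Y_t$. Otherwise set $Z_t=Z_{t-1}$. The \emph{weight} of the period is
\[
w_t=\alpha_t(P_{t-1},P_t]+(K/\delta)\cdot\ind\{t\text{ is a tick}\}.
\]
The block \emph{closes} in period $t$ if
\begin{equation}\label{eq:close}
\sum_{r=s_0}^tw_r+\alpha_t(b,\max\{P_t,Z_t\}]\ge\Gamma K .
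\end{equation}
Otherwise the period is \emph{open}.

\item \textbf{Open period.}
\begin{enumerate}
\item If fewer than $H$ reviews have been held in this block, advance the control meter. If it rings, hold a \emph{review}: choose $y\in\menu_t(x,Y_t,\delta K)$, buy $(x,y]$, and set $x=y$.
\item If $H$ reviews were held before period $t$ and $x<Z_t$, make the \emph{forced purchase} $(x,Z_t]$ and set $x=Z_t$.
\item Pay the \emph{control charge} $\beta_t(x,P_t]$ and the \emph{idle charge} $\beta_t(P_t,c]$.
\item Call $t$ a \emph{possible review} if some sequence of choices at the block's earlier reviews leads to a review in period $t$. Set the \emph{envelope} $V_t$ to $\max\{V_{t-1},Y_t\}$ if $t$ is a tick or a possible review, and to $\max\{V_{t-1},P_t\}$ otherwise.
\end{enumerate}

\item \textbf{Closing period.} Perform a \emph{first handover} on $(x,V_{t-1}]$ and a \emph{second handover} on $(V_{t-1},P_t]$, omitting empty intervals. With $b'=\max\{V_{t-1},P_t\}$, pay the idle charge $\beta_t(b',c]$. If $t<n$, the job's next block starts in period $t+1$ with base $b'$.
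\end{enumerate}

\textbf{Handover on $(x,v]$ in period $t$, in a job of depth $d$}

\smallskip Choose $y\in\menu_t(x,v,\alpha_t(x,v]/k)$. If $d=k$, the only allowed choice is $y=v$. Buy $(x,y]$ and pay $\beta_t(y,v]$. If $y<v$ and $t<n$, start a job of depth $d+1$ on $(y,v]$ in period $t+1$.
\end{tcolorbox}

Every purchase of a nonempty interval $I$ in period $t$ is charged $K+\alpha_t(I)$. A \emph{rule} is an adapted way of making the choices at reviews and handovers.

\paragraph{What the choices affect.} The processes $P,Y,Z,w,V$ of a job, its closing periods and its bases do not depend on the choices made in the job. In open periods, $x$, $P_t$ and $Z_t$ are all at most $V_t$. A review menu spans mass less than $(\Gamma+1/\delta)K$, so it has at most $2\delta^{-5}$ points. Hence a block has at most $R$ possible reviews. The two meters coincide until they first ring, so a block's first review, if there is one, occurs at its first tick under every rule. All menus have at most $m=k+2$ points.

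\subsection{Basic properties}\label{sec:basic}

\begin{lemma}\label{lem:basic}
The following hold under every rule, with or without the depth limit $k$.
\begin{enumerate}
\item[(a)] In each period, the regions of the blocks then running are disjoint, and each label is charged for backlog at most once. No label is bought twice, and the total charge is at least the payment in Lemma~\ref{lem:labels}(b).
\item[(b)] The forced purchases and control charges of a block after the period of its $H$-th review total at most $\Gamma^2K$.
\item[(c)] Condition on the start of a block, and let $W_0$ be its expected total weight. The block closes with probability at most $2W_0/(\Gamma K)$. The expected total mass of its handover intervals is at most $(R+1)W_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) When a block closes, its region is partitioned into bought labels, the remainders of the handovers, and the region of the next block. By induction, running regions are disjoint and contain all unbought labels. In each period, a block charges backlog on disjoint subsets of its region that cover its unbought labels.

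(b) By \eqref{eq:close}, fewer than $\delta\Gamma$ open periods are ticks. Forced purchases occur only at ticks or in the period following the $H$-th review, and each costs less than $K+\Gamma K$. In all these later periods $x\ge Z_t$, so the control charge is at most $\beta_t(Z_t,P_t]$. This is zero at a tick, and it sums to less than $\delta K$ over each run of periods without a tick. The total is at most $(\delta\Gamma+1)(1+\Gamma+\delta)K\le\Gamma^2K$.

(c) The labels joining $(b,\max\{P_t,Z_t\}]$ in period $t$ have mass at most $w_t$. By Lemma~\ref{lem:super}(a), the second term of \eqref{eq:close}, evaluated at closing, has expectation at most $W_0$. This gives the first claim. The handover intervals are disjoint subsets of $(b,b']$. The labels joining the envelope in an open period have mass at most $w_t$, plus $K/\delta$ if $t$ is a possible review. The labels added at closing have mass at most $w_t$. A block with a possible review has a tick, and thus total weight at least $K/\delta$. So the total mass on joining is at most $(R+1)\sum_tw_t$, and Lemma~\ref{lem:super}(a) gives the second claim.
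\end{proof}

\section{The Structure Theorem}\label{sec:structure}

This section shows that the hierarchy loses almost nothing. Section~\ref{sec:tracking} states the result and defines the rule that attains it. Section~\ref{sec:overview} derives the result from two lemmas, which are proved in Sections~\ref{sec:meters} and~\ref{sec:due}.

\subsection{Tracking rule and main finding}\label{sec:tracking}

\begin{theorem}\label{thm:structure}
For every deterministic policy $X$, some rule has expected total charge at most $(1+10\delta)\,G(X)$.
\end{theorem}

Fix $X$ and write $G=G(X)$. Let $S(u)=\min\{t:X_t\ge u\}$, with $S(u)=n+1$ if $u$ is never ordered. Then $G=\Hold+\Back+\Setup$, where
\[
\Hold=\E\int_0^M\alpha_{S(u)}(u)\,\dd u,\qquad\Back=\E\int_0^M\sum_{t<S(u)}\beta_t(u)\,\dd u,
\]
and $\Setup$ is $K$ times the expected number of orders.

\paragraph{The tracking rule.} At a review or handover whose menu runs from $x$ to $v$, let $\xi=\min\{X_t,v\}$. Choose $y=x$ if $\xi\le x$, and otherwise the smallest menu point $y\ge\xi$. We first run this rule \emph{without} the depth limit. The numbers of jobs and blocks are still bounded, since each job starts later than its parent. If the rule chooses $y<v$, then $X_t\le y$. Consequently,
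\begin{equation}\label{eq:T}
\text{every label $u$ of a job that starts in period $s$ satisfies }S(u)\ge s.
\end{equation}
Summing over all jobs, let $N$ be the expected number of closings, $W$ the expected total weight, and $U$ the expected total mass of handover intervals. Lemma~\ref{lem:basic}(c) gives
\begin{equation}\label{eq:NU}
KN\le2\delta^4W,\qquad U\le(R+1)W .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:structure}: High-level overview}\label{sec:overview}

\paragraph{Stretches.} Consider either meter of a block. Divide the periods in which it is advanced into \emph{stretches}, by cutting after each ring. A stretch begins at some level $x$. It is \emph{late} if it contains a period $t$ with $x<\min\{X_t,P_t\}$, meaning that $X$ has ordered a due label above the level.

\begin{lemma}\label{lem:meters}
For each of the two kinds of meter, the expected numbers of late stretches and of rings, summed over all blocks, satisfy
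\[
K\,n_{\rm late}\le\Setup+\delta\,\Hold+6KN,\qquad K\,n_{\rm ring}\le G/\delta+6KN .
\]
\end{lemma}

\begin{lemma}\label{lem:due}
The expected sum of $\alpha_t(P_{t-1},P_t]$ over all blocks and periods is at most $G/\delta$.
\end{lemma}

\paragraph{Bounding the weight.} Apply Lemma~\ref{lem:due}, Lemma~\ref{lem:meters} for the reference meter, and \eqref{eq:NU}. They give
\[
W\le\frac G\delta+\frac1\delta\Big(\frac G\delta+6KN\Big)\le\frac{2G}{\delta^2}+12\delta^3W .
\]
Since $W$ is finite and $\delta\le1/40$, we obtain $W\le3G/\delta^2$. Substituting back, for both kinds of meter,
\begin{equation}\label{eq:bounds}
6KN\le\delta G,\qquad U\le\delta kG,\qquad K\,n_{\rm late}\le\Setup+2\delta G,\qquad K\,n_{\rm ring}\le2G/\delta .
\end{equation}

\paragraph{Bounding the charges.} From here on, $n_{\rm late}$ and $n_{\rm ring}$ refer to the control meter. Every charge belongs to one of the following classes.
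\begin{enumerate}
\item \emph{Mass of $(x,\xi]$ at reviews and handovers.} Each such label is bought once, in a period $t\ge S(u)$. By Lemma~\ref{lem:super}(a), the expected total is at most $\Hold$.

\item \emph{Setups and rounding at reviews.} A review makes a purchase only if $x<X_t$, and then its stretch is late. These charges total at most $(1+\delta)Kn_{\rm late}$.

\item \emph{Setups and rounding at handovers.} Counting one setup for every handover, these total at most $2KN+U/k$.

\item \emph{Backlog on pairs $(t,u)$ with $t<S(u)$.} By Lemma~\ref{lem:basic}(a), this totals at most $\Back$. The class includes all backlog paid at handovers and all control charges in review periods.

\item \emph{Idle charges on pairs with $t\ge S(u)$.} By \eqref{eq:T}, for a given $u$ these all come from a single job. In that job $u$ is not due in any of the charged periods, so the ratios $\beta_t(u)/\alpha_t(u)$ over those periods sum to less than $\delta$. By Lemma~\ref{lem:super}(b), the expected total is at most $\delta\,\Hold$.

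\item \emph{Control charges on pairs with $t\ge S(u)$, while the control meter runs.} These occur only in late stretches, in periods without a ring. They total at most $\delta Kn_{\rm late}$.

\item \emph{Forced purchases and control charges after an $H$-th review.} In expectation, at most $n_{\rm ring}/H$ blocks hold $H$ reviews. By Lemma~\ref{lem:basic}(b) and \eqref{eq:bounds}, the total is at most $\Gamma^2Kn_{\rm ring}/H\le2\delta G$.
\end{enumerate}
Using \eqref{eq:bounds}, the sum of these bounds is at most
\[
(1+\delta)\Hold+\Back+(1+2\delta)(\Setup+2\delta G)+\delta G+\delta G+2\delta G\le(1+9\delta)G .
\]

\paragraph{Imposing the depth limit.} We finish with an averaging step in the style of \citet{hochbaum}. Let $U_d$ be the part of $U$ that comes from jobs of depth $d$. Since $\sum_dU_d\le\delta kG$, some $d\le k$ has $U_d\le\delta G$. Modify the tracking rule so that every handover at depth $d$ buys its entire interval. The modified rule respects the depth limit, and it does not change which jobs and blocks arise at depths up to $d$. Its additional purchases have expected mass at most $U_d$, and their setups were counted in class~3. Its expected charge is therefore at most $(1+10\delta)G$. \qed

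\subsection{Proof of Lemma~\ref{lem:meters}: Counting stretches}\label{sec:meters}

Both meters have the property that after a ring in period $t$, the new level lies between $\min\{X_t,Y_t\}$ and $Y_t$. Fix one kind of meter. Call a block \emph{secondary} unless it is the first block of the root job. A closing creates at most three blocks, so the expected number of secondary blocks is at most $3N$.

Consider a late stretch with level $x$ that begins in period $t'+1$, and let $t$ be a period in it with $x<\min\{X_t,P_t\}$. In particular, $b\le x<c$. There are three cases.

\paragraph{Case 1: $X_{t'}\le x$.} Then $X$ passes the level $x$ in some period $r$ of the stretch, so its order $(X_{r-1},X_r]$ meets the region of the block. Different stretches of a block give different periods $r$. The regions of the blocks running in period $r$ are disjoint. If the order meets several of them, all but the lowest satisfy $X_{r-1}<b<X_r$. This happens at most once per block, and only for secondary blocks. The expected number of stretches in this case is thus at most $\Setup/K+3N$.

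\paragraph{Case 2: $X_{t'}>x$, and the stretch is the first of its block.} Since $X_0=0$, the block is secondary. The expected number of such stretches is at most $3N$.

\paragraph{Case 3: $X_{t'}>x$, and the meter rang in period $t'$.} Then $t'$ is open and $x=Y_{t'}<c$. Call a ring \emph{full} if it occurs in an open period $t'$ and its new level is $Y_{t'}<\min\{X_{t'},c\}$. The buffer of a full ring has mass $K/\delta$, and all its labels have $S(u)\le t'$.

Each label lies in the buffer of at most one full ring. Indeed, at any later ring of the same meter, $P$ exceeds $Y_{t'}$, so the buffer is higher. Later blocks of the job have base at least $V_{t'}\ge Y_{t'}$. By \eqref{eq:T}, no job started later receives the label. Lemma~\ref{lem:super}(a) now bounds the expected total mass of these buffers by $\Hold$. The expected number of stretches in this case is therefore at most $\delta\,\Hold/K$.

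\medskip Adding the three cases proves the first inequality. For the second, consider a stretch that ends in a ring and is not late. In each of its periods, $P_t\le x$ or $X_t\le x$. Hence $X$ itself pays all of the metered backlog, which is at least $\delta K$. These payments concern disjoint pairs $(t,u)$ for different stretches, by Lemma~\ref{lem:basic}(a). Thus $Kn_{\rm ring}\le\Back/\delta+Kn_{\rm late}\le G/\delta+6KN$. \qed

\subsection{Proof of Lemma~\ref{lem:due}: Mass of due labels}\label{sec:due}

Fix a label $u$ and condition on the start, in period $s$, of a job that contains it. We omit $u$ from the notation. Let $\theta$ be the first period in which $u$ is due in this job, or $n+1$ if there is none. Let $e$ be the last period in which $u$ lies in the region of a block of this job. Both are stopping times. If $u\in(P_{t-1},P_t]$ in one of the job's blocks, then $t=\theta\le e$. So the job contributes at most $\alpha_\theta\ind\{\theta\le e\}$ for this label.

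Put $r_t=\min\{\delta,\beta_t/\alpha_t\}$. If $\theta\le n$, then $\sum_{t=s}^\theta r_t\ge\delta$. Therefore
\[
\delta\cdot\ind\{\theta\le e\}\le\ind\{S\le\theta,\ S\le e\}+\sum_{t=s}^nr_t\cdot\ind\{t\le\theta,\ t\le e,\ t<S\}.
\]
The first indicator is $\Hist_S$-measurable, and the $t$-th summand is $\Hist_t$-measurable. Multiply by $\alpha_\theta$ and take expectations. Lemma~\ref{lem:super}(a), the inequality $r_t\alpha_t\le\beta_t$, and \eqref{eq:T} give
\[
\delta\,\E[\alpha_\theta\ind\{\theta\le e\}]\le\E\Big[\alpha_S\ind\{s\le S\le e\}+\sum_{t=s}^e\beta_t\ind\{t<S\}\Big].
\]
The jobs that contain $u$ form a chain, and their time ranges $[s,e]$ are disjoint. Summing over these jobs and integrating over $u$ bounds the right-hand side by $\Hold+\Back\le G$. \qed

\section{Solving the Hierarchy by Sampling}\label{sec:implementation}

It remains to find a nearly optimal rule and to execute it efficiently. Section~\ref{sec:tasks} writes the hierarchy as a branching decision process. Section~\ref{sec:estimate} estimates its values, and Section~\ref{sec:execute} completes the proof of Theorem~\ref{thm:main}. The bounds on which the sampling relies are proved in Section~\ref{sec:transition}.

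\subsection{Tasks and transitions}\label{sec:tasks}

A \emph{task} $\tau$ is a review or a handover, together with its period $t$, the history at that time, and the current data of its job and block. Its interval is $(x,V_t]$ for a review and $(x,v]$ for a handover. Its \emph{scale} $\lambda(\tau)$ is $K$ plus the mass of that interval at time $t$.

A choice $y$ has an \emph{immediate charge} $\phi_0$. This is the charge for buying $(x,y]$, plus $\beta_t(y,P_t]$ at a review or $\beta_t(y,v]$ at a handover. The choice with the largest $y$ has $\phi_0\le\lambda(\tau)$. The choice is followed by a \emph{transition}, which involves no decisions and produces a random charge $\phi$ and a random list of \emph{children}.
\begin{itemize}
\item After a review, follow the block until its next review, its closing, or the end of period $n$. The charge $\phi$ consists of the control charges and forced purchases in between. The child, if any, is the next review or the block's first handover.
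\item After a handover, follow the new job, if there is one, through period $n$. The charge $\phi$ consists of its idle charges and of the control charges that precede the first review of each block. Each block contributes as children its first review (or its first handover, if it has no review) and its second handover, whenever these exist.
\end{itemize}
The second transition is well defined because the division of a job into blocks does not depend on the choices made in it. The root job defines a \emph{root transition} in the same way. Each charge of the hierarchy appears exactly once in this description. A chain of descendants contains at most $\Delta=k(H+1)$ tasks.

Define recursively
\[
Q(\tau,y)=\phi_0+\E\Big[\phi+\sum_{\text{children }\tau'}\val(\tau')\Big],\qquad\val(\tau)=\min_yQ(\tau,y),
\]
where the expectation is conditional on the history of $\tau$. Let $\val_0$ be the corresponding expectation for the root transition. Conditioning at each task in turn shows that the expected charge of any rule, possibly randomized, equals
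\begin{equation}\label{eq:regret}
\val_0+\E\Big[\sum_{\text{tasks }\tau}\big(Q(\tau,y_\tau)-\val(\tau)\big)\Big],
\end{equation}
where $y_\tau$ is the choice made. Theorem~\ref{thm:structure} therefore gives $\val_0\le(1+10\delta)G^*$.

\begin{lemma}\label{lem:transition}
There is a constant $C=\exp(\mathrm{poly}(1/\eps))\geq1$ with the following properties. For every task and choice, the quantity $\Psi=\phi+\sum_{\tau'}\lambda(\tau')$, summed over the children, satisfies
\[
\E[\Psi]\le C\lambda(\tau)\qquad\text{and}\qquad\Psi\le Cn\kappa\,(\lambda(\tau)+\phi_0)\ \text{ almost surely}.
\]
The children of the root transition have expected total scale at most $CG^*$.
\end{lemma}

Let $B=(C+1)^\Delta$. Induction on the height of a task, using the choice with the largest $y$, gives $\val(\tau)\le B\lambda(\tau)$. Summing over generations shows that, under every rule,
\begin{equation}\label{eq:scales}
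\E\Big[\sum_{\text{tasks }\tau}\lambda(\tau)\Big]\le BC\,G^* .
\end{equation}
Call a choice \emph{admissible} if $\phi_0\le B\lambda(\tau)$. Every optimal choice is admissible.

\subsection{Estimating the values}\label{sec:estimate}

\begin{tcolorbox}[breakable,colback=white,colframe=black!65,boxrule=0.6pt,arc=0pt]
\textbf{Estimate$(\tau,\gamma)$}

\smallskip Let $J_1=\lceil(6mB^2Cn\kappa/\gamma)^2\rceil$ and $J_2=\lceil(3mBC/\gamma)^2\rceil$. For each admissible choice $y$:
\begin{enumerate}
\item Simulate $J_1$ independent transitions. Let $\bar\phi$ be their average charge. Pool their children, and let $\bar\lambda$ be the total scale of the pool divided by $J_1$.
\item Draw $J_2$ tasks independently from the pool, with probabilities proportional to scale. For each draw $\tau'$, run Estimate$(\tau',\gamma/(3mC))$ with fresh randomness, and let $\widehat\val(\tau')$ be the smallest estimate returned.
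\item Return $\widehat Q(\tau,y)=\phi_0+\bar\phi+\dfrac{\bar\lambda}{J_2}\displaystyle\sum_{\text{draws }\tau'}\frac{\widehat\val(\tau')}{\lambda(\tau')}$. The last term is zero if the pool is empty.
\end{enumerate}
\end{tcolorbox}

\begin{lemma}\label{lem:estimate}
The estimates satisfy $\E[\max_y|\widehat Q(\tau,y)-Q(\tau,y)|]\le\gamma\lambda(\tau)$, where $y$ ranges over admissible choices.
\end{lemma}
\begin{proof}
We use induction on the height of $\tau$. Fix an admissible $y$ and split the error into three parts.

First, $\phi+\sum_{\tau'}\val(\tau')$ lies between $0$ and $B\Psi\le2B^2Cn\kappa\lambda(\tau)$. Its average over $J_1$ transitions thus differs from its mean by at most $2B^2Cn\kappa\lambda(\tau)/\sqrt{J_1}$ in expectation.

Second, condition on the pool. If exact values were used in step~3, the last term would be an unbiased estimate of the pool's total value divided by $J_1$. Each ratio $\val(\tau')/\lambda(\tau')$ lies in $[0,B]$, so the expected absolute error is at most $\bar\lambda B/\sqrt{J_2}$.

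Third, by induction, using estimated values in place of exact ones adds expected error at most $\bar\lambda\gamma/(3mC)$.

Since $\E[\bar\lambda]\le C\lambda(\tau)$, each part is at most $\gamma\lambda(\tau)/(3m)$ in expectation. Summing over at most $m$ choices proves the lemma.
\end{proof}

\paragraph{The sampled rule.} At each task, run Estimate with $\gamma=\delta/(2BC)$ and an independent random string, and take the admissible choice with the smallest estimate. Its expected excess $Q(\tau,y_\tau)-\val(\tau)$ is at most $2\gamma\lambda(\tau)$. By \eqref{eq:regret} and \eqref{eq:scales}, the expected total charge is at most $(1+11\delta)G^*$. Let $X^\circ_t$ be the total length that this rule buys through period $t$. Lemmas~\ref{lem:labels}(b) and~\ref{lem:basic}(a) give
\begin{equation}\label{eq:ideal}
G(X^\circ)\le(1+11\delta)G^* .
\end{equation}

\paragraph{Time per task.} Below, $O_\eps(\cdot)$ hides factors of order $\exp(\exp(\mathrm{poly}(1/\eps)))$. The recursion of Estimate has depth at most $\Delta$, and its branching $mJ_2$ depends only on $\eps$. It therefore makes $O_\eps(1)$ calls and simulates $O_\eps(n^2\kappa^2)$ transitions.

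One clock value needs $O(n^2)$ forecast queries, so binary search finds $P_t$ with $O(n^2\log(2M))$ queries. The point $Y_t$ and each menu point are found by binary search and linear interpolation. The envelope is maintained by following all $O_\eps(1)$ sequences of review choices. Thus a transition takes time $O_\eps(n^3\log(2M))$, and a task takes time $O_\eps(n^5\kappa^2\log(2M))$.

\subsection{Executing the rule}\label{sec:execute}

A full run of the hierarchy could contain $n^{\Theta(k)}$ jobs. One more sampling step makes the exponent independent of $\eps$.

\begin{tcolorbox}[breakable,colback=white,colframe=black!65,boxrule=0.6pt,arc=0pt]
\textbf{The policy $P_\eps$}
\begin{enumerate}
\item Run the root job with the sampled rule.
\item When a job of depth $2$ is created on an interval $I$, draw $J_3=\lceil(2B^2Cn\kappa/\delta)^2\rceil$ independent uniform \emph{marks} from $I$, each of weight $|I|/J_3$.
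\item Run a job of depth at least $2$, with the sampled rule, only if its interval contains a mark.
\item Let $\widetilde X_t$ be the length bought by the root job through period $t$, plus the total weight of the marks bought through period $t$. Round $\widetilde X$ as in Lemma~\ref{lem:labels}(a) to obtain the cumulative orders.
\end{enumerate}
\end{tcolorbox}

\paragraph{Approximation guarantee.} Couple $P_\eps$ with a full run of the sampled rule that uses the same random string at each task. A job with no mark has no descendant with a mark. So each mark is bought in the same period in both runs, and the marks have no influence on the full run. The process $\widetilde X$ is nondecreasing, stays in $[0,M]$, and increases only when $X^\circ$ does. Given the full run,
\[
\E\,|\widetilde X_t-X^\circ_t|\le\frac1{\sqrt{J_3}}\sum_I|I|,
\]
where $I$ ranges over the intervals of the jobs of depth $2$. If $I$ is created by the handover $\tau$, then \eqref{eq:range} and admissibility give $|I|\le\lambda(\tau)+\phi_0\le2B\lambda(\tau)$. Hence $\E[\sum_I|I|]\le2B^2CG^*$ by \eqref{eq:scales}. Each $g_t$ is $\kappa$-Lipschitz, so
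\[
G(\widetilde X)\le G(X^\circ)+\frac{n\kappa\cdot2B^2C}{\sqrt{J_3}}\,G^*\le(1+12\delta)G^*
\]
by \eqref{eq:ideal}. Lemma~\ref{lem:labels}(a) now yields $\E[F(P_\eps)]\le K_0+(1+12\delta)G^*\le(1+\eps)\opt$.

\paragraph{Running time.} A job has at most two tasks per period. There are thus at most $2nJ_3$ marks, and each lies in at most $k$ jobs. The policy executes at most $2n(1+2nJ_3k)=O_\eps(n^4\kappa^2)$ tasks, for a total time of $O_\eps(n^9\kappa^4\log(2M))$.

\paragraph{Zero setup cost.} If $K=0$, condition \eqref{eq:close} holds in every period. We then omit the meters, and each block consists of one period with a single handover on $(b,P_t]$. Lemma~\ref{lem:due} gives $U\le W\le G/\delta$, Lemma~\ref{lem:meters} is not needed, and all terms with a factor $K$ vanish. A task of zero scale is solved at no charge by choosing $y=v$, and it is left out of the pools. The rest of the argument is unchanged. Together with Lemma~\ref{lem:transition}, proved next, this establishes Theorem~\ref{thm:main}.

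\subsection{Proof of Lemma~\ref{lem:transition}: Bounding a transition}\label{sec:transition}

\paragraph{After a review in period $t$.} The charge $\phi$ is less than $\delta K$ if the control meter is still running. Otherwise it is at most $\Gamma^2K$, by Lemma~\ref{lem:basic}(b). Let $C_1=\Gamma+R/\delta$. By \eqref{eq:close}, the labels that join the envelope in open periods have total mass at most $C_1K$, each measured when it joins. The child's interval consists of labels of $(x,V_t]$ and labels that joined later. Lemma~\ref{lem:super}(a) therefore gives
\[
\E[\Psi]\le\Gamma^2K+\lambda(\tau)+C_1K .
\]

For the almost-sure bound, suppose that the child occurs in period $t'$. The labels of its interval that joined the envelope in period $t'$ have mass at most $C_1K$. Let $I'$ be the rest of its interval. For $u\in I'$, let $r(u)<t'$ be the later of $t$ and the period in which $u$ joined. Then
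\[
\int_{I'}\alpha_{r(u)}(u)\,\dd u\le\lambda(\tau)+C_1K .
\]
If $u$ is not due in period $r(u)$, then $\beta_{r(u)}(u)\le\delta\alpha_{r(u)}(u)$. If it is due, then $\beta_{r(u)}(u)$ is part of a control charge included in $\phi_0+\phi$, because $u$ is still unbought. By \eqref{eq:range},
\[
|I'|\le2(\lambda(\tau)+C_1K)+\phi_0+\phi,
\]
and the mass of $I'$ in period $t'$ is at most $n\kappa|I'|$. Since $K\le\lambda(\tau)$, both claims follow.

\paragraph{After a handover in period $t$.} Let $I=(y,v]$ and $\mu=\alpha_t(I)$, so that $\mu+K\le\lambda(\tau)$. By \eqref{eq:range}, $|I|\le\mu+\phi_0$. The charge $\phi$ is backlog on labels of $I$, so $\phi\le n\kappa|I|$. There are at most $2n$ children, and their intervals are disjoint subsets of $I$. Thus $\Psi\le2nK+2n\kappa|I|$, which gives the almost-sure bound.

For the expectation, let $N'$ be the expected number of closings in the new job and $W'$ its expected total weight. By Lemma~\ref{lem:super}(a), the terms $\alpha_r(P_{r-1},P_r]$ contribute at most $\mu$ to $W'$. Ticks in open periods with $Y_r<v$ have disjoint buffers of mass $K/\delta$, so they also contribute at most $\mu$. At most one tick in an open period has $Y_r=v$, and each closing period has at most one tick. Hence
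\[
W'\le2\mu+(1+N')K/\delta .
\]
Combined with $\Gamma KN'\le2W'$ from Lemma~\ref{lem:basic}(c), this gives $KN'\le\mu+K$.

The idle charges have expectation at most $\delta\mu$, by Lemma~\ref{lem:super}(b). The masses of the children have expected total at most $\mu$, by Lemma~\ref{lem:super}(a). Each block contributes at most two children and at most $\delta K$ in control charges. Therefore $\E[\Psi]\le2\mu+3K(1+N')\le6\lambda(\tau)$.

\paragraph{The root transition.} Its children do not depend on the rule, so we may apply \eqref{eq:bounds} for any deterministic policy $X$. A first review occurs at a tick and has scale at most $(1+\Gamma+1/\delta)K$. The handovers have expected total scale at most $2KN+U$. The expected total is thus at most $\big(2(1+\Gamma+1/\delta)/\delta+\delta+\delta k\big)G(X)$. Taking the infimum over $X$ completes the proof. \qed

\section{Concluding Remarks}

With a simulator, arbitrary demand correlations do not force a constant-factor loss in lot sizing. We close with three questions that our argument leaves open.

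\paragraph{Dependence on the accuracy.} The function $f$ is doubly exponential because the envelope follows every sequence of choices within a block. Is there a scheme for stochastic lot sizing whose running time is polynomial in $1/\eps$?

\paragraph{Weaker access.} The example in Section~\ref{sec:model} rules out an approximation scheme based only on forecasts at observed histories. We have not improved the factor $3$ in that model, and its best ratio with setup costs remains to be determined. The parameter $\kappa$ enters our scheme only through the sample sizes of Section~\ref{sec:implementation}, so a simulator that can be directed toward rare and costly events might remove it.

\paragraph{Setup costs with capacities.} For capacitated lot sizing with correlated demands, \citet{shi} obtain the factor $4$. Our hierarchy relies on the freedom to buy different intervals of labels independently, which a capacity removes. It would be interesting to know whether a bounded-depth decomposition exists in that model.

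\end{document}
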